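\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^{n-1}}}

\begin{document}

\title[Pointwise bounds for rough singular integrals]
{An elementary proof of the pointwise Riesz potential bound for rough
singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoang, Moen and P\'erez proved that a maximal rough singular integral with
angular part in $L^{n,\infty}(\mathbb S^{n-1})$ is dominated pointwise by
the Riesz potential of the gradient. Their proof, and a later one by Moen
and P\'erez, rest on endpoint Poincar\'e--Sobolev inequalities in Lorentz
spaces. We give a short proof, the same for all $n\geq2$, that uses only
integration along great circles, Tonelli's theorem and H\"older's
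inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $n\geq 2$ and $f\in C_c^\infty(\R^n)$. A standard route to the Sobolev
inequality
\[
\|f\|_{L^{p^*}(\R^n)}\leq C\|\nabla f\|_{L^p(\R^n)},
\qquad 1<p<n,\quad p^*=\frac{np}{n-p},
\]
is to integrate $\nabla f$ along a ray starting at $x$ and to average over
the directions. This gives
\begin{equation}\label{subrep}
|f(x)|\leq C\,I_1(|\nabla f|)(x),\qquad
I_1h(x)=\int_{\R^n}\frac{h(x-y)}{|y|^{n-1}}\,dy,
\end{equation}
and so every norm inequality for $I_1$, for instance the weighted one of
Muckenhoupt and Wheeden \cite{MW}, yields a Sobolev inequality.

Hoang, Moen and P\'erez \cite{HMP} discovered that $f$ may be replaced on
the left of \eqref{subrep} by a rough singular integral of $f$. From this
they deduced one weight, two weight and weak type Sobolev inequalities for
such operators. We show that their estimate can be proved in the same way
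as \eqref{subrep}, with half great circles in place of rays.

\subsection{The operator and the main result}
Let $\sigma$ be surface measure on $\Sp$, and write
\[
\|\Omega\|_{L^{p,\infty}(\Sp)}
=\sup_{\lambda>0}\lambda\,\sigma(\{|\Omega|>\lambda\})^{1/p}.
\]
For $\Omega$ homogeneous of degree zero and integrable on $\Sp$, set
\[
T^\star_\Omega f(x)=\sup_{t>0}
\left|\int_{|y|>t}\frac{\Omega(y)}{|y|^n}f(x-y)\,dy\right|.
\]
From now on $C$ denotes a constant that depends only on $n$.

\begin{theorem}[{\cite[Theorem 1.3]{HMP}}]\label{main}
Let $n\geq2$, and let $\Omega\in L^{n,\infty}(\Sp)$ satisfy
$\int_\Sp\Omega\,d\sigma=0$. For all $f\in C_c^\infty(\R^n)$ and
$x\in\R^n$,
\[
T^\star_\Omega f(x)\leq C\|\Omega\|_{L^{n,\infty}(\Sp)}\,I_1(|\nabla f|)(x).
\]
\end{theorem}

We know of two earlier proofs. The one in \cite{HMP} splits the kernel into
dyadic annuli. At each scale it applies H\"older's inequality for Lorentz
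spaces and the Poincar\'e--Sobolev inequality from $W^{1,1}$ to
$L^{\frac n{n-1},1}$ on a ball, and it sums the scales by an absorption
argument. For related estimates with other right-hand sides, see
\cite{HMP2,CMM}.

The second proof, due to Moen and P\'erez \cite{MP}, is shorter and is the
closest to ours. They remove the dyadic decomposition by passing to polar
coordinates and using the cancellation of $\Omega$ in the angular variable
alone. For $n\geq3$ they then apply H\"older's inequality for Lorentz
spaces and the inequality
\begin{equation}\label{lorentz}
\Big\|g-\fint_\Sp g\,d\sigma\Big\|_{L^{\frac{n-1}{n-2},1}(\Sp)}
\leq C\|\nabla_\Sp g\|_{L^1(\Sp)},
\end{equation}
which they take from the literature \cite[Lemma 2.1]{MP}. The plane is
treated separately. They also characterize the kernels for which the
pointwise bound holds.

In both proofs the main work is done by a quoted endpoint embedding, one
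strong enough to imply an isoperimetric inequality. We keep the reduction
to the sphere from \cite{MP}, but we need neither this embedding nor
Lorentz space duality. We use instead the operator $K$ that integrates a
function along a half great circle starting at a given point, and then
averages over the directions. By the fundamental theorem of calculus, $g$
differs from its mean by at most $K(|\nabla g|)$. The kernel of $K$ is
symmetric, so $K$ can be moved onto $|\Omega|$. Finally, $K(|\Omega|)$ is
bounded by H\"older's inequality. These three facts are the whole proof.

\begin{remark}
The first and third facts are spherical versions of classical potential
estimates on Euclidean domains \cite[Lemmas 7.16 and 7.12]{GT}. Together
they amount to a subcritical Poincar\'e--Sobolev inequality on $\Sp$, which
is well known. Our contribution is the observation that Theorem \ref{main}
needs nothing more, and that on the sphere each fact can be proved from
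scratch in a few lines.
\end{remark}

For $n\geq 3$, inequality \eqref{lorentz} allowed Moen and P\'erez to lower
the exponent from $n$ to $n-1$, which they showed to be sharp. With one
more step, the operator $K$ gives their bound too.

\begin{theorem}[{\cite[Theorem 1.2 and Remark 1.3]{MP}}]\label{endpoint}
If $n\geq3$, then Theorem \ref{main} holds with $L^{n-1,\infty}(\Sp)$ in
place of $L^{n,\infty}(\Sp)$.
\end{theorem}

Section \ref{proof} contains the complete proof of Theorem \ref{main}.
Section \ref{endpt}, which that proof does not use, is devoted to Theorem
\ref{endpoint}.

\section{Proof of the main result}\label{proof}

We first recall spherical coordinates with pole $\theta\in\Sp$. Let
$S_\theta=\{v\in\Sp:v\cdot\theta=0\}$, let $c_n$ be its $(n-2)$-dimensional
measure, and let $dv$ be the uniform probability measure on it. (If $n=2$,
then $S_\theta$ consists of two points and $c_2=2$.) The meridians
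\[
\gamma_v(s)=\theta\cos s+v\sin s,\qquad v\in S_\theta,\quad 0\leq s\leq\pi,
\]
run from $\theta$ to $-\theta$ with unit speed, and in the coordinates
$\omega=\gamma_v(s)$ we have
\begin{equation}\label{coords}
d\sigma(\omega)=c_n(\sin s)^{n-2}\,ds\,dv .
\end{equation}
For a Borel function $h\geq0$ on $\Sp$, define
\begin{equation}\label{K}
Kh(\theta)=\int_{S_\theta}\int_0^\pi h(\gamma_v(s))\,ds\,dv
=\int_\Sp k(\theta,\omega)h(\omega)\,d\sigma(\omega).
\end{equation}
By \eqref{coords}, the kernel is $k(\theta,\omega)=c_n^{-1}(\sin s)^{2-n}$,
where $s$ is the angle between $\theta$ and $\omega$. In particular
$k(\theta,\omega)=k(\omega,\theta)$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\Omega$ is Borel and that
$\|\Omega\|_{L^{n,\infty}(\Sp)}=1$. Let $g\in C^1(\R^n)$, and let $\bar g$
be its mean over $\Sp$. Along each meridian from $\theta$,
\[
|g(\theta)-g(\gamma_v(s))|\leq\int_0^\pi|\nabla g(\gamma_v(\tau))|\,d\tau .
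\]
The right side does not depend on $s$. Averaging with respect to the
product measure \eqref{coords} therefore gives
$|g(\theta)-\bar g|\leq K(|\nabla g|)(\theta)$. Since $\Omega$ has mean
zero and $k$ is symmetric, Tonelli's theorem yields
\begin{equation}\label{key}
\begin{split}
\left|\int_\Sp\Omega g\,d\sigma\right|
&=\left|\int_\Sp\Omega\,(g-\bar g)\,d\sigma\right|
\leq\int_\Sp|\Omega|\,K(|\nabla g|)\,d\sigma\\
&=\int_\Sp K(|\Omega|)\,|\nabla g|\,d\sigma .
\end{split}
\end{equation}

Next, $K(|\Omega|)\leq C$ everywhere, by H\"older's inequality with the
exponents $q=n-\frac12$ and $q'=\frac q{q-1}$. Indeed,
\[
\int_\Sp|\Omega|^q\,d\sigma
\leq\sigma(\Sp)+q\int_1^\infty\lambda^{q-1}\lambda^{-n}\,d\lambda\leq C
\]
because $q<n$, and by \eqref{coords}
\[
\int_\Sp k(\theta,\omega)^{q'}\,d\sigma(\omega)
=c_n^{1-q'}\int_0^\pi(\sin s)^{-\frac{n-2}{q-1}}\,ds\leq C
\]
because $q>n-1$.

Now take $g(y)=f(x-ry)$ in \eqref{key}, so that
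$|\nabla g(\theta)|=r|\nabla f(x-r\theta)|$. In polar coordinates,
\begin{equation}\label{polar}
\begin{split}
T^\star_\Omega f(x)
&\leq\int_0^\infty\left|\int_\Sp\Omega(\theta)f(x-r\theta)\,
d\sigma(\theta)\right|\frac{dr}r\\
&\leq C\int_0^\infty\int_\Sp|\nabla f(x-r\theta)|\,d\sigma(\theta)\,dr
=C\,I_1(|\nabla f|)(x).
\end{split}
\end{equation}
This is the required estimate.
\end{proof}

\begin{remark}
For any $\Omega\in L^1(\Sp)$ with mean zero, \eqref{key} and \eqref{polar}
show that
\[
T^\star_\Omega f(x)\leq\|K(|\Omega|)\|_{L^\infty(\Sp)}\,I_1(|\nabla f|)(x).
\]
The H\"older step bounds this constant whenever $\Omega\in L^q(\Sp)$ for
some $q>n-1$. When $n=2$ we have $k\equiv\frac12$, and the constant is
$\frac12\|\Omega\|_{L^1(\mathbb S^1)}$. For real-valued $f$, this recovers
the planar bound obtained by complex analysis in \cite[Theorem 1.4]{MP}.
\end{remark}

\section{The endpoint result}\label{endpt}

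Let $n\geq3$. For $\Omega\in L^{n-1,\infty}(\Sp)$ the function
$K(|\Omega|)$ may be unbounded. We get around this by replacing $|\Omega|$
with its averages over the level sets of $g$. The argument is a continuous
form of Maz'ya's truncation method (see \cite{Maz,Haj}).

We will use the following form of the substitution rule: if
$u\in C^1([0,\pi])$ is real-valued and $\chi\geq0$ is a Borel function,
then
\begin{equation}\label{subst}
\int_{u([0,\pi])}\chi(\lambda)\,d\lambda
\leq\int_0^\pi\chi(u(s))\,|u'(s)|\,ds.
\end{equation}
For bounded $\chi$, substitute $\lambda=u(s)$ between a minimum point and a
maximum point of $u$. The general case follows by monotone convergence.

\begin{proof}[Proof of Theorem \ref{endpoint}]
Assume that $\|\Omega\|_{L^{n-1,\infty}(\Sp)}=1$. Let $E\subseteq\Sp$ be a
Borel set with $\sigma(E)=\delta^{n-1}$, where $\delta>0$. Then
\[
\fint_E|\Omega|\,d\sigma
\leq\int_0^\infty\min\{1,(\delta\lambda)^{1-n}\}\,d\lambda
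=\frac{n-1}{n-2}\,\delta^{-1}.
\]
The part of a meridian where $\sin s<\delta$ has length at most
$\pi\delta$, and elsewhere $k\leq c_n^{-1}\delta^{2-n}$. Thus \eqref{K}
gives $K\mathbf 1_E\leq\pi\delta+c_n^{-1}\delta^{2-n}\sigma(E)=C\delta$,
and so
\begin{equation}\label{product}
\left(\fint_E|\Omega|\,d\sigma\right)K\mathbf 1_E(\omega)\leq C,
\qquad\omega\in\Sp.
\end{equation}

As in \eqref{polar}, it suffices to prove that
\begin{equation}\label{goal}
\left|\int_\Sp\Omega g\,d\sigma\right|\leq C\int_\Sp|\nabla g|\,d\sigma,
\qquad g\in C^1(\R^n).
\end{equation}
We may take $g$ real-valued. Since $\Omega$ has mean zero, we may also
subtract a median, so that each of the sets $\{g>0\}$ and $\{g<0\}$
occupies at most half of $\Sp$. Put
\[
E_\lambda=\{\theta\in\Sp:g(\theta)>\lambda\},\qquad
\psi(\lambda)=\fint_{E_\lambda}|\Omega|\,d\sigma
\quad\text{for }0<\lambda<\max_\Sp g,
\]
and $\psi(\lambda)=0$ for all other $\lambda$. The function $\psi$ is
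Borel, being a quotient of monotone functions on that interval.

Fix $\theta\in E_0$. By \eqref{coords}, the directions $v\in S_\theta$
whose meridian stays inside $E_0$ have probability at most $\frac12$. For
every other $v$, the function $u=g\circ\gamma_v$ takes all values between
$0$ and $g(\theta)$. Apply \eqref{subst} with
$\chi=\psi\mathbf 1_{(0,g(\theta))}$, integrate over these $v$, and use
\eqref{K}. The result is
\[
\frac12\int_0^{g(\theta)}\psi(\lambda)\,d\lambda
\leq\int_{\{\omega\in\Sp:\,g(\omega)<g(\theta)\}}
k(\theta,\omega)\,\psi(g(\omega))\,|\nabla g(\omega)|\,d\sigma(\omega).
\]
We integrate this over $\theta\in E_0$. By Tonelli's theorem, the symmetry
of $k$ and \eqref{product},
\begin{align*}
\int_{E_0}|\Omega|\,g\,d\sigma
&=\int_0^\infty\psi(\lambda)\,\sigma(E_\lambda)\,d\lambda
=\int_{E_0}\int_0^{g(\theta)}\psi(\lambda)\,d\lambda\,d\sigma(\theta)\\
&\leq2\int_\Sp\psi(g(\omega))\,K\mathbf 1_{E_{g(\omega)}}(\omega)\,
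|\nabla g(\omega)|\,d\sigma(\omega)
\leq C\int_\Sp|\nabla g|\,d\sigma .
\end{align*}
Adding the same estimate for $-g$ proves \eqref{goal}.
\end{proof}

\end{document}
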